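\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\pv}{p.v.}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title[Exotic Bessel operators: a short proof]
{A short proof of the sharp power-weighted inequalities in the exotic Bessel framework}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Langowski and Nowak found all power-weighted strong, weak and restricted weak type inequalities satisfied by the
heat maximal operator and the Riesz transforms of the exotic Bessel operator. We give a short self-contained proof of
their theorems, including every endpoint and the inversion formulas. The Riesz kernel is never estimated:
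the ranges and their exceptional endpoints are read off from two poles of a quotient of gamma functions.
The maximal operator is reduced to the Hardy--Littlewood operator and one kernel of product form.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Given $\nu\in\mathbb{R}$, consider on $\mathbb{R}_+=(0,\infty)$ the Bessel operator and its symmetrizing measure,
$$
B_{\nu}=-\frac{d^2}{dx^2}-\frac{2\nu+1}{x}\frac{d}{dx}, \qquad d\eta_{\nu}(x)=x^{2\nu+1}\,dx.
$$
The classical self-adjoint realization of $B_\nu$, defined for $\nu>-1$, has been studied since the work of Muckenhoupt
and Stein \cite{MuSt}. We are concerned with the exotic realization $B_\nu^{\mathrm{exo}}$, $\nu<1$, of Nowak,
Sj\"ogren and Szarek \cite{NSS}. The two agree only when $\nu=0$.

Langowski and Nowak \cite{LN} determined all $p$ and $\delta$ for which the heat maximal operator of
$B_\nu^{\mathrm{exo}}$, the Riesz transform and its adjoint are of strong, weak or restricted weak type $(p,p)$ with respect to
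$x^\delta dx$. These are their principal results, \cite[Theorems 3.2, 4.2 and 4.3]{LN}, restated below as
Theorems \ref{thm:max} and \ref{thm:riesz}. Their proof, the only one known to us, follows the treatment of the classical
case by Betancor, Harboure, Nowak and Viviani \cite{BHNV}. It takes kernel estimates from \cite{BHNV,NoSt},
adds upper bounds for a compensated potential kernel, and establishes lower bounds for the Riesz kernel in four separate
ranges of $\nu$. It also relies on the weighted theory of Hardy operators \cite{AM} and of several auxiliary
operators \cite{BHNV,CRH}.

The purpose of this note is to prove the same theorems without that apparatus. The Riesz transform commutes with
dilations, so it multiplies each power $x^{-s}$ by a number $m_\nu(s)$. One termwise integration shows that $m_\nu$ is a
quotient of gamma functions. Subtract from $m_\nu$ its principal parts at two consecutive poles $a<b$ and the symbol of the
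local Hilbert transform. The remainder is square integrable on vertical lines, and Plancherel's theorem gives the identity
$$
\text{Riesz transform}=\text{local Hilbert transform}+\text{Hardy operators}+K,
$$
where $K$ is bounded in the whole closed range $a\le(\delta+1)/p\le b$, $p\ge1$. Because this is an identity, it yields
necessity as well as sufficiency, for all $\nu$ at once. An endpoint is exceptional exactly when the pole is double or lies
at the origin. The adjoint has the symbol $1/m_\nu$, which gives the inversion formulas.
For the maximal operator we keep the usual splitting into a local and a global part, but we bound the whole global part by
a single product $\phi(x/r)\psi(y/r)$, where $r=\sqrt{2t}$.

Apart from basic real and complex analysis, we quote only the unweighted theorems on the Hardy--Littlewood operator and the
Hilbert transform, and the four textbook formulas in Section~\ref{ssec:special}. The further results of \cite{LN}, on the
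Poisson semigroup, the $g$-function and fractional integrals, are not discussed.

The tools have a long history. Mellin multipliers given by gamma quotients were used for power-weighted $L^p$ bounds by
Rooney \cite{Ro}; for their role in the theory of Hankel transforms see also \cite{BDG,DGZ}. The closest work we know is that of
Ba\~nuelos and Os\k{e}kowski \cite[Section 3.4]{BO} on sharp $L^p(d\eta_\nu)$ norms in the classical setting with $\nu>-1/2$.
They express the symbol of the Riesz transform through the same function $G$ as below, expand the kernel in a series, and deduce that it
differs from a damped Hilbert kernel by an integrable function. Here we treat the exotic, possibly compensated, operator, and we remove
the poles in order to reach the endpoints. The Plancherel step is the Paley--Wiener argument for a strip \cite[Chapter I]{PW}.
Lemmas \ref{lem:hardy} and \ref{lem:loc} are known (see \cite{AM,BHNV,LN}) and are reproved in a few lines.
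Estimate \eqref{S2} is a version of an endpoint bound of Chicco Ruiz and Harboure \cite[Lemma 3.3]{CRH}, and testing on
characteristic functions of intervals follows \cite{BHNV,LN}.

\subsection*{Structure of the paper}
Section \ref{sec:tech} contains three elementary lemmas and the decomposition of Mellin multipliers.
Section \ref{sec:max} deals with the maximal operator and uses only the three lemmas. Section \ref{sec:riesz} deals with the Riesz
transforms.

\subsection*{Notation}
Unless stated otherwise, $1\le p<\infty$, $\delta\in\mathbb{R}$, and
$$
\gamma=\frac{\delta+1}{p}, \qquad \|f\|_{p,\gamma}=\|x^{\gamma}f\|_{L^p(\mathbb{R}_+,\,dx/x)}.
$$
Thus $\|\cdot\|_{p,\gamma}$ is the norm of $L^p(x^\delta dx)$. The second formula is also used for $p=\infty$ and
any real $\gamma$. The exponent conjugate to $p$ is $p'$. The complex variable $s$ is always written as $s=\sigma+i\tau$.
The constants implicit in $\lesssim$, $\gtrsim$ and $\simeq$ may depend on fixed parameters such as $\nu$, $p$ and $\delta$.

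\subsection*{Basic terminology}
All mapping properties refer to the measure $x^\delta dx$ on $\mathbb{R}_+$. Strong type $(p,p)$ means
$\|Tf\|_{p,\gamma}\lesssim\|f\|_{p,\gamma}$. Weak type $(p,p)$ means
$$
\|Tf\|^p_{L^{p,\infty}(x^\delta dx)}=\sup_{\lambda>0}\lambda^p\int_{\{|Tf|>\lambda\}}x^\delta\,dx\lesssim\|f\|^p_{p,\gamma},
$$
and restricted weak type $(p,p)$ means this inequality for characteristic functions of sets of finite measure.
Each of these properties implies the next, and each is preserved under finite sums.

\section{Technical preparation} \label{sec:tech}

\subsection{Bessel and gamma functions} \label{ssec:special}
For the formulas of this subsection see \cite[10.25.2, \S10.30, 5.11.13, 15.4.20]{DLMF}. If $\mu>-1$ and $w>0$, then
\begin{align}
I_\mu(w)&=\sum_{n=0}^\infty\frac{(w/2)^{2n+\mu}}{n!\,\Gamma(n+\mu+1)}, \label{ser}\\
I_\mu(w)&\simeq w^\mu(1+w)^{-\mu-1/2}e^w. \label{est}
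\end{align}
Put $G(w)=\Gamma(w+1/2)/\Gamma(w)$, so that $G(w)G(w+1/2)=w$. Stirling's formula gives
\begin{equation} \label{stir}
G(w)=w^{1/2}\big(1+\mathcal{O}(1/|w|)\big), \qquad |w|\to\infty,\quad |\arg w|\le 3\pi/4.
\end{equation}
Gauss's summation theorem gives the absolutely convergent sum
\begin{equation} \label{gauss}
\sum_{n=0}^\infty\frac{\Gamma(n+\alpha)\Gamma(n+\beta)}{n!\,\Gamma(n+\alpha+\beta+1/2)}=\frac{\sqrt{\pi}}{G(\alpha)G(\beta)}
\end{equation}
for complex $\alpha,\beta$ such that none of $\alpha$, $\beta$, $\alpha+\beta+1/2$ is a non-positive integer.

\subsection{Power functions}
If $\gamma\neq0$, the set $\{x^{-\gamma}>\lambda\}$ has $x^\delta dx$ measure $\lambda^{-p}/(p|\gamma|)$. Hence
\begin{equation} \label{power}
x^{-\gamma}\in L^{p,\infty}(x^\delta dx), \qquad \gamma\neq0.
\end{equation}
The next lemma goes in the opposite direction.

\begin{lem} \label{lem:test}
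Let $c\in\mathbb{R}$, $j\ge0$, and suppose that $|g(x)|\gtrsim x^{-c}|\log x|^j$ for all large $x$.
\begin{itemize}
\item[(a)] If $g\in L^{p,\infty}(x^\delta dx)$, then either $\gamma<c$, or $\gamma=c\neq0$ and $j=0$.
\item[(b)] If $g\in L^p(x^\delta dx)$, then $\gamma<c$.
\end{itemize}
If the lower bound holds for all small $x$ instead, the same is true with $\gamma>c$ in place of $\gamma<c$.
\end{lem}

\begin{proof}
The interval $(r,2r)$ has measure comparable to $r^{\gamma p}$. So $g\in L^{p,\infty}(x^\delta dx)$ forces
$r^{\gamma-c}|\log r|^j$ to stay bounded as $r\to\infty$. Thus $\gamma<c$, or $\gamma=c$ and $j=0$.
If $\gamma=c$, then $|g|^px^\delta\gtrsim1/x$ for large $x$, which is not integrable. If $\gamma=c=0$, then $|g|\gtrsim1$ on a set of
infinite measure. For small $x$, let $r\to0$.
\end{proof}

\subsection{Hardy type operators}
Since $\|f(z\,\cdot)\|_{p,\gamma}=z^{-\gamma}\|f\|_{p,\gamma}$, Minkowski's inequality shows that an operator
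\begin{equation} \label{conv}
Kf(x)=\int_0^\infty k(z)f(xz)\,\frac{dz}{z}
\end{equation}
satisfies
\begin{equation} \label{mink}
\|Kf\|_{p,\gamma}\le\|k\|_{1,-\gamma}\|f\|_{p,\gamma}, \qquad 1\le p\le\infty.
\end{equation}
The basic examples are the Hardy operators
$$
P_cf(x)=\int_0^1z^cf(xz)\,\frac{dz}{z}, \qquad Q_cf(x)=\int_1^\infty z^cf(xz)\,\frac{dz}{z}, \qquad c\in\mathbb{R}.
$$
Their iterates $P_c^j$ and $Q_c^j$ are obtained by replacing $z^c$ with $z^c|\log z|^{j-1}/(j-1)!$.

\begin{lem} \label{lem:hardy}
Let $c\in\mathbb{R}$.
\begin{itemize}
\item[(a)] $P_c$ is of strong type $(p,p)$ if $\gamma<c$, and $Q_c$ is of strong type $(p,p)$ if $\gamma>c$.
\item[(b)] If $\gamma=c\neq0$, both are of restricted weak type $(p,p)$, and of weak type when $p=1$.
\item[(c)] If $\gamma=c$ and $p>1$, the weak type $(p,p)$ inequality fails for both, already on non-negative bounded
functions with compact support in $\mathbb{R}_+$.
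\end{itemize}
\end{lem}

\begin{proof}
Item (a) is a case of \eqref{mink}. For $\gamma=c$ we have $|P_cf(x)|+|Q_cf(x)|\le x^{-\gamma}\|f\|_{1,\gamma}$.
By \eqref{power}, item (b) follows once we know that $\|\chi_E\|_{1,\gamma}\lesssim\|\chi_E\|_{p,\gamma}$.
With $F=\{y^\gamma:y\in E\}$, this amounts to $|F|^p\lesssim\int_Fu^{p-1}du$, which holds because $u^{p-1}$ is non-decreasing.

For (c), take $f(y)=y^{-c}\chi_{(1/N,1)}(y)$. Then $\|f\|_{p,\gamma}=(\log N)^{1/p}$, whereas $P_cf(x)=x^{-c}\log N$ on $(1,2)$.
Let $N\to\infty$. For $Q_c$ use $y^{-c}\chi_{(2,2N)}(y)$.
\end{proof}

\subsection{Local operators}
Let $M$ be the Hardy--Littlewood maximal operator on $\mathbb{R}$, and let $Hf(x)=\frac1\pi\pv\int\frac{f(y)}{y-x}\,dy$.
With respect to Lebesgue measure, both are bounded on $L^p$, $1<p<\infty$, and of weak type $(1,1)$. Moreover, $M$ dominates
Gaussian averages. See \cite[Chapters I--III]{St}. For $x>0$ define
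$$
M_{\loc}f(x)=M\big(f\chi_{(x/2,2x)}\big)(x), \qquad H_{\loc}f(x)=H\big(f\chi_{(x/2,2x)}\big)(x).
$$

\begin{lem} \label{lem:loc}
For every $\delta$, the operators $M_{\loc}$ and $H_{\loc}$ are of weak type $(1,1)$ and of strong type $(p,p)$, $1<p<\infty$,
but $H_{\loc}$ is not of strong type $(1,1)$.
\end{lem}

\begin{proof}
Let $f_j=f\chi_{(2^{j-1},2^{j+2})}$ and $2^j\le x<2^{j+1}$. On the part of $(2^{j-1},2^{j+2})$ outside $(x/2,2x)$ we have
$|y-x|\simeq x$. Hence $M_{\loc}f(x)+|H_{\loc}f(x)|\lesssim Mf_j(x)+|Hf_j(x)|$. The weight is comparable to $2^{j\delta}$ on
$(2^{j-1},2^{j+2})$, so it suffices to apply the unweighted inequalities to $f_j$ and sum over $j\in\mathbb{Z}$.

Next, $T=H_{\loc}$ clearly satisfies
\begin{equation} \label{L1}
\big|T\chi_{(1-\varepsilon,1)}(x)\big|\gtrsim\frac{\varepsilon}{x-1}, \qquad 0<\varepsilon<1/4,\quad 1+\varepsilon<x<3/2.
\end{equation}
The integral of the right-hand side is $\varepsilon\log\frac1{2\varepsilon}$. So no operator satisfying \eqref{L1} is of strong
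type $(1,1)$.
\end{proof}

\subsection{Decomposition principle for Mellin multipliers}
For $f\in C_c^\infty(\mathbb{R}_+)$, the Mellin transform $\widehat f(s)=\int_0^\infty f(x)x^{s-1}dx$ is entire and decays rapidly
in vertical strips. On each vertical line it is a Fourier transform in the variable $\log x$, and
\begin{equation} \label{inv}
f(x)=\frac1{2\pi}\int_{\mathbb{R}}\widehat f(s)\,x^{-s}\,d\tau.
\end{equation}
We say that $T$ has the \emph{symbol} $m$ in a given range of $\sigma$ if, for these $\sigma$,
$$
Tf(x)=\frac1{2\pi}\int_{\mathbb{R}}m(s)\widehat f(s)\,x^{-s}\,d\tau, \qquad f\in C_c^\infty(\mathbb{R}_+).
$$
By \eqref{inv} and Fubini's theorem, the operator \eqref{conv} has the symbol $\int_0^\infty k(z)z^{-s-1}dz$ whenever
$\|k\|_{1,-\sigma}<\infty$. In particular, $P_c^j$ has the symbol $(c-s)^{-j}$ for $\sigma<c$, and $Q_c^j$ has the symbol
$(s-c)^{-j}$ for $\sigma>c$. Similarly, writing
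$\pi H_{\loc}f(x)=f(x)\log2+\int_{1/2}^2\frac{f(xz)-f(x)}{z-1}\,dz$, we see that $H_{\loc}$ has the entire symbol
$$
h(s)=\frac1\pi\pv\int_{1/2}^2\frac{z^{-s}}{z-1}\,dz
=\frac1\pi\pv\int_{-\log2}^{\log2}e^{-i\tau u}\,\frac{e^{(1-\sigma)u}}{e^u-1}\,du.
$$
The last fraction equals $1/u$ plus a smooth function of $(\sigma,u)$. The smooth part contributes $\mathcal{O}(1/|\tau|)$, by
integration by parts, and $1/u$ contributes $-\frac{2i}\pi\int_0^{\tau\log2}\frac{\sin v}{v}\,dv$. Therefore
\begin{equation} \label{h}
h(s)=-i\sgn\tau+\mathcal{O}(1/|\tau|).
\end{equation}
Here and below such formulas hold as $|\tau|\to\infty$, locally uniformly in $\sigma$.

\begin{pro} \label{pro:dec}
Let $m$ be meromorphic in $\mathbb{C}$ with only real poles, and suppose that
$m(s)=-i\kappa\sgn\tau+\mathcal{O}(1/|\tau|)$ for a constant $\kappa$. Let $a<b$ be consecutive poles, of orders $n_a$ and $n_b$, and let
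$T$ have the symbol $m$ for $a<\sigma<b$. Then, on $C_c^\infty(\mathbb{R}_+)$,
\begin{equation} \label{dec}
T=\kappa H_{\loc}+\sum_{j=1}^{n_a}c_jQ_a^j+\sum_{j=1}^{n_b}d_jP_b^j+K,
\end{equation}
where $c_{n_a}d_{n_b}\neq0$, $K$ has the form \eqref{conv}, and for some $\varepsilon>0$
\begin{equation} \label{rem}
\|k\|_{1,-\sigma}<\infty, \qquad a-\varepsilon\le\sigma\le b+\varepsilon.
\end{equation}
\end{pro}

\begin{proof}
Let $\sum c_j(s-a)^{-j}$ and $\sum d_j(b-s)^{-j}$ be the principal parts of $m$ at $a$ and $b$. For small $\varepsilon>0$ the function
$$
\rho(s)=m(s)-\kappa h(s)-\sum_jc_j(s-a)^{-j}-\sum_jd_j(b-s)^{-j}
$$
is holomorphic near the strip $a-2\varepsilon\le\sigma\le b+2\varepsilon$. By \eqref{h}, $|\rho(s)|\lesssim(1+|\tau|)^{-1}$ in this strip.
Plancherel's theorem shows that for each such $\sigma$ the limit
$$
k(z)=\lim_{N\to\infty}\frac1{2\pi}\int_{-N}^N\rho(s)z^s\,d\tau
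$$
exists in the norm $\|\cdot\|_{2,-\sigma}$. By Cauchy's theorem, the integrals for two values of $\sigma$ differ by $\mathcal{O}(1/N)$,
locally uniformly in $z$. So $k$ does not depend on $\sigma$.

Now \eqref{rem} follows from the Cauchy--Schwarz inequality: use $\|k\|_{2,-(b+2\varepsilon)}<\infty$ on $(0,1)$ and
$\|k\|_{2,-(a-2\varepsilon)}<\infty$ on $(1,\infty)$. By Fourier inversion, $K$ has the symbol $\rho$. Thus the two sides of
\eqref{dec} have the same symbol for $a<\sigma<b$.
\end{proof}

\section{Bessel semigroup maximal operator} \label{sec:max}

The semigroup $\exp(-tB_\nu^{\mathrm{exo}})$, $\nu<1$, is given by (see \cite[Section 4]{NSS})
\begin{equation} \label{heat}
\widetilde W_t^\nu f(x)=\int_0^\infty\frac{(xy)^{-\nu}}{2t}\,e^{-(x^2+y^2)/4t}\,I_{-\nu}\Big(\frac{xy}{2t}\Big)f(y)\,d\eta_\nu(y).
\end{equation}
Its maximal operator is $\widetilde W_*^\nu f=\sup_{t>0}|\widetilde W_t^\nu f|$. The following is \cite[Theorem 3.2]{LN}.

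\begin{thm}[{\cite{LN}}] \label{thm:max}
Assume that $0\neq\nu<1$, $1\le p<\infty$, $\delta\in\mathbb{R}$ and $\gamma=(\delta+1)/p$. With respect to $x^\delta dx$,
the operator $\widetilde W_*^\nu$ is
\begin{itemize}
\item[(a)] of strong type $(p,p)$ exactly when $p>1$ and $2\nu<\gamma<2$;
\item[(b)] of weak type $(p,p)$ exactly when $2\nu\le\gamma<2$, or $p=1$ and $\gamma=2$;
\item[(c)] of restricted weak type $(p,p)$ exactly when $2\nu\le\gamma\le2$.
\end{itemize}
It is bounded on $L^\infty$ exactly when $\nu<0$.
\end{thm}

Put $r=\sqrt{2t}$. Then $\widetilde W_t^\nu f(x)=\int_0^\infty w(x/r,y/r)f(y)\,dy/y$, where by \eqref{est}
\begin{equation} \label{w}
w(u,v)=u^{-\nu}v^{\nu+2}e^{-(u^2+v^2)/2}I_{-\nu}(uv)\simeq u^{-2\nu}v^2(1+uv)^{\nu-1/2}e^{-(u-v)^2/2}.
\end{equation}
In particular,
\begin{equation} \label{wloc}
w(u,v)\simeq v\,e^{-(u-v)^2/2} \quad\text{on}\quad L=\{(u,v):uv>1,\ 1/2<v/u<2\}.
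\end{equation}

\begin{proof}[{Proof of Theorem \ref{thm:max}, sufficiency part}]
By \eqref{wloc}, the contribution of $L$ is controlled by Gaussian averages of $|f|\chi_{(x/2,2x)}$.
Outside $L$ we have $(u-v)^2\ge(u^2+v^2)/5-2$, so there
$$
w(u,v)\lesssim\phi(u)\psi(v), \qquad \phi(u)=u^{-2\nu}e^{-u^2/20},\quad \psi(v)=v^2e^{-v^2/20}.
$$
Consequently,
$$
\widetilde W_*^\nu f\lesssim M_{\loc}f+Sf, \qquad
Sf(x)=\sup_{r>0}\,\phi(x/r)\int_0^\infty\psi(y/r)|f(y)|\,\frac{dy}{y}.
$$
The first term is covered by Lemma \ref{lem:loc} and is bounded on $L^\infty$, so it remains to consider $S$.

For $2\nu\le c\le2$ we have $\phi(u)\lesssim u^{-c}$ and $\psi(v)\lesssim v^c$. Taking $c=2$ for $y<x$ and $c=2\nu$ for $y>x$ gives
$Sf\lesssim P_2|f|+Q_{2\nu}|f|$. By Lemma \ref{lem:hardy}(a),(b), this settles all cases with $2\nu<\gamma\le2$.
Further, for $2\nu\le\gamma<2$ and $1\le p\le\infty$, H\"older's inequality gives
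\begin{equation} \label{S2}
Sf(x)\le\sup_{r>0}\,\phi(x/r)\,r^{-\gamma}\|\psi\|_{p',-\gamma}\|f\|_{p,\gamma}\lesssim x^{-\gamma}\|f\|_{p,\gamma}.
\end{equation}
By \eqref{power}, this proves the weak type $(p,p)$ at $\gamma=2\nu\neq0$. With $p=\infty$ and $\gamma=0$ it proves the $L^\infty$ bound
for $\nu<0$.
\end{proof}

\begin{proof}[{Proof of Theorem \ref{thm:max}, necessity part}]
By \eqref{w}, $w(u,v)\gtrsim u^{-2\nu}v^2$ for $u,v\le2$. The choice $r=x$ gives $\widetilde W_*^\nu f\gtrsim P_2f$ for $f\ge0$.
So the weak type fails for $\gamma=2$, $p>1$, by Lemma \ref{lem:hardy}(c). The choices $r=x$ and $r=1$ give
$$
\widetilde W_*^\nu\chi_{(1,2)}(x)\gtrsim x^{-2}\quad(x>2), \qquad \widetilde W_*^\nu\chi_{(1,2)}(x)\gtrsim x^{-2\nu}\quad(x<1).
$$
By Lemma \ref{lem:test}, restricted weak type requires $2\nu\le\gamma\le2$, and strong type requires $2\nu<\gamma<2$.
The second bound also rules out $L^\infty$ boundedness for $\nu>0$.

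Finally, let $\varepsilon$ and $x$ be as in \eqref{L1}, and take $r=x-1$. For $1-\varepsilon<y<1$ the point $(u,v)=(x/r,y/r)$ lies in $L$, and
$|u-v|<2$. Thus \eqref{wloc} yields \eqref{L1} for $T=\widetilde W_*^\nu$, which excludes strong type $(1,1)$.
\end{proof}

\section{Riesz transforms} \label{sec:riesz}

We use the definitions of \cite[Section 4]{LN}. For $f\in C_c^\infty(\mathbb{R}_+)$, the potential
$(B_\nu^{\mathrm{exo}})^{-1/2}f$, compensated when $\nu\ge1/2$, is
\begin{equation} \label{pot}
U_\nu f(x)=\frac1{\sqrt\pi}\int_0^\infty\Big(\widetilde W_t^\nu f(x)
-\chi_{\{\nu\ge1/2\}}\,x^{-2\nu}\lim_{\xi\to0^+}\xi^{2\nu}\widetilde W_t^\nu f(\xi)\Big)\frac{dt}{\sqrt t}.
\end{equation}
The Riesz transform and its formal adjoint are determined by
$$
\widetilde R_\nu f=\frac{d}{dx}U_\nu f, \qquad
\int_0^\infty(\widetilde R_\nu f)\,g\,d\eta_\nu=\int_0^\infty f\,\widetilde R_\nu^*g\,d\eta_\nu, \qquad f,g\in C_c^\infty(\mathbb{R}_+).
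$$
We shall see that both are well defined and are principal value integral operators. On functions outside $C_c^\infty(\mathbb{R}_+)$ they are
understood as the same integrals.

To each of them we attach numbers $a<b$ and a set $\mathcal{E}$ of admissible endpoints.
$$
\begin{array}{c|c|c|c|l}
T & \text{range of }\nu & a & b & \mathcal{E}\\ \hline
\rule{0pt}{14pt}\widetilde R_\nu & 0\neq\nu<1/2 & 2\nu+1 & 2 & \{a,b\},\ \text{but }\{b\}\text{ if }\nu=-1/2\\[2pt]
\widetilde R_\nu^* & 0\neq\nu<1/2 & 2\nu & 1 & \{a,b\}\\[2pt]
\widetilde R_\nu & 1/2\le\nu<1 & 2\nu-1 & 2 & \{a,b\},\ \text{but }\emptyset\text{ if }\nu=1/2\\[2pt]
\widetilde R_\nu^* & 1/2\le\nu<1 & 2\nu & 3 & \{a,b\},\ \text{but }\{b\}\text{ if }\nu=1/2
\end{array}
$$
The next statement is \cite[Theorem 4.2]{LN} for the first two rows and \cite[Theorem 4.3]{LN} for the last two.

\begin{thm}[{\cite{LN}}] \label{thm:riesz}
Assume that $0\neq\nu<1$, $1\le p<\infty$, $\delta\in\mathbb{R}$ and $\gamma=(\delta+1)/p$. Let $T$, $a$, $b$, $\mathcal{E}$ be as in the table.
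With respect to $x^\delta dx$, the operator $T$ is
\begin{itemize}
\item[(a)] of strong type $(p,p)$ exactly when $p>1$ and $a<\gamma<b$;
\item[(b)] of weak type $(p,p)$ exactly when $a<\gamma<b$, or $p=1$ and $\gamma\in\mathcal{E}$;
\item[(c)] of restricted weak type $(p,p)$ exactly when $a<\gamma<b$ or $\gamma\in\mathcal{E}$.
\end{itemize}
If $p>1$, then $\widetilde R_\nu$ and $\widetilde R_\nu^*$ are mutually inverse on $L^p(x^\delta dx)$ for $2\nu+1<\gamma<1$ in case
$\nu<1/2$, and for $2\nu<\gamma<2$ in case $\nu\ge1/2$.
\end{thm}

All we need to know about the two operators is contained in the following lemma.

\begin{lem} \label{lem:symbol}
Let $0\neq\nu<1$ and
\begin{equation} \label{m}
m_\nu(s)=\frac{G\big(\frac{1-s}2\big)}{G\big(\frac{s-1}2-\nu\big)}
=\frac{\Gamma\big(1-\frac s2\big)\,\Gamma\big(\frac{s-1}2-\nu\big)}{\Gamma\big(\frac{1-s}2\big)\,\Gamma\big(\frac s2-\nu\big)}.
\end{equation}
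In their respective strips $a<\sigma<b$, the operators $\widetilde R_\nu$ and $\widetilde R_\nu^*$ have the symbols $m_\nu$ and $1/m_\nu$.
They satisfy the assumptions of Proposition \ref{pro:dec}, with $\kappa=1$ and $\kappa=-1$, respectively. In each case
$\mathcal{E}$ consists of those of the poles $a,b$ that are simple and different from $0$.
\end{lem}

\begin{proof}
Let $a$ and $b=2$ be the numbers attached to $\widetilde R_\nu$. Put $X=x^2/4t$ and $Y=y^2/4t$. By \eqref{ser} and \eqref{heat},
$$
\widetilde W_t^\nu f(x)=\sum_{n=0}^\infty\frac{X^{n-\nu}e^{-X}}{n!\,\Gamma(n+1-\nu)}\int_0^\infty Y^ne^{-Y}f(y)\,dY.
$$
The compensation in \eqref{pot} only replaces $e^{-X}$ by $e^{-X}-1$ in the term $n=0$.

We evaluate the resulting expression for $U_\nu$ at $f(y)=y^{-s}$, $a<\sigma<2$. Let $\alpha=1-s/2$ and $\beta=(s-1)/2-\nu$.
Then $\re\alpha>0$ and $\alpha+\beta+1/2=1-\nu$. Moreover, $\re\beta>0$ if $\nu<1/2$, while $-1<\re\beta<0$ if $\nu\ge1/2$.
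The integral in $Y$ equals $(4t)^{-s/2}\Gamma(n+\alpha)$. When $t$ is replaced by the variable $X$, the element
$(4t)^{-s/2}dt/\sqrt t$ becomes $\frac12x^{1-s}X^{(s-1)/2}dX/X$, and the integral in $X$ equals $\Gamma(n+\beta)$.
This includes the compensated term, since integration by parts gives $\int_0^\infty(e^{-X}-1)X^{\beta-1}dX=\Gamma(\beta)$ for
$-1<\re\beta<0$. By \eqref{gauss},
$$
U_\nu(y^{-s})(x)=\frac{x^{1-s}}{2\sqrt\pi}\sum_{n=0}^\infty\frac{\Gamma(n+\alpha)\Gamma(n+\beta)}{n!\,\Gamma(n+1-\nu)}
=\frac{x^{1-s}}{2G(\alpha)G(\beta)}.
$$
For real $s$ each integrand has constant sign. So the sum and the two integrals converge absolutely, with a bound independent of $\tau$.
Hence, for $f\in C_c^\infty(\mathbb{R}_+)$, Fubini's theorem allows us to apply $U_\nu$ under the integral \eqref{inv}, and the decay of
$\widehat f$ allows us to differentiate the result in $x$. Since $(1-s)/(2G(\alpha))=G(\frac{1-s}2)$, the symbol of $\widetilde R_\nu$ is $m_\nu$.

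The two arguments of $G$ in \eqref{m} are $-i\tau/2+\mathcal{O}(1)$ and $i\tau/2+\mathcal{O}(1)$. So \eqref{stir} gives
$m_\nu(s)=-i\sgn\tau+\mathcal{O}(1/|\tau|)$. The numerator of the last quotient in \eqref{m} has two sequences of simple poles,
$$
2,\ 4,\ 6,\ldots \qquad\text{and}\qquad 2\nu+1,\ 2\nu-1,\ 2\nu-3,\ldots,
$$
and $a,b$ are consecutive points of their union. The sequences meet only if $\nu=1/2$, and then only at $b=2$.
The denominator has no zeros. It is finite at $2$, at $2\nu-1$ and, because $\nu\neq0$, at $2\nu+1$.
Thus $a$ and $b$ are consecutive poles of $m_\nu$, both simple except that $b$ is double when $\nu=1/2$.

For $f,g\in C_c^\infty(\mathbb{R}_+)$ we now have
$$
\int_0^\infty(\widetilde R_\nu f)\,g\,d\eta_\nu=\frac1{2\pi}\int_{\mathbb{R}}m_\nu(s)\widehat f(s)\,\widehat g(2\nu+2-s)\,d\tau.
$$
The substitution $s\mapsto2\nu+2-s$ shows that $\widetilde R_\nu^*$ has the symbol $m_\nu(2\nu+2-s)$ between the reflected poles
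$2\nu+2-b$ and $2\nu+2-a$. These are the numbers in the table. The same substitution interchanges the two arguments of $G$ in \eqref{m}, so
$m_\nu(2\nu+2-s)=1/m_\nu(s)$.

Finally, an endpoint in the table vanishes only in the case of the left endpoint for $\widetilde R_{\pm1/2}$. The only double poles
are the right endpoint for $\widetilde R_{1/2}$ and its reflection, the left endpoint for $\widetilde R_{1/2}^*$. These are exactly the
endpoints omitted from $\mathcal{E}$.
\end{proof}

Thus both operators have the form \eqref{dec}, with $\kappa=\pm1$. The right-hand side of \eqref{dec} is the principal value integral
announced above. Its kernel is determined almost everywhere by the action on $C_c^\infty(\mathbb{R}_+)$, so it is the kernel used in \cite{LN}.

\begin{proof}[{Proof of Theorem \ref{thm:riesz}, sufficiency part}]
Let $a\le\gamma\le b$ and consider the terms of \eqref{dec}. By \eqref{mink} and \eqref{rem}, $K$ is of strong type $(p,p)$.
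The operator $H_{\loc}$ is covered by Lemma \ref{lem:loc}. By Lemma \ref{lem:hardy}(a), the powers of $Q_a$ are of strong type unless
$\gamma=a$, and the powers of $P_b$ are of strong type unless $\gamma=b$. This settles the case $a<\gamma<b$.
If $\gamma\in\mathcal{E}$, then $\gamma\neq0$ and the pole at $\gamma$ is simple. The only remaining term is then a multiple of
$Q_\gamma$ or $P_\gamma$, and Lemma \ref{lem:hardy}(b) applies.

In the assertion on inverses, $\gamma$ lies in the intervals $(a,b)$ of both operators. Hence both are bounded in the norms
$\|\cdot\|_{2,\gamma}$ and $\|\cdot\|_{p,\gamma}$. By Plancherel's theorem, in the first norm they are simultaneously unitarily
equivalent to multiplication by $m_\nu(\gamma+i\tau)$ and by $1/m_\nu(\gamma+i\tau)$. So
$\widetilde R_\nu^*\widetilde R_\nu f=\widetilde R_\nu\widetilde R_\nu^*f=f$ for $f\in C_c^\infty(\mathbb{R}_+)$, and by density for all
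$f\in L^p(x^\delta dx)$.
\end{proof}

\begin{proof}[{Proof of Theorem \ref{thm:riesz}, necessity part}]
Apply \eqref{dec} to $f=\chi_{(1,2)}$. The function $H_{\loc}f$ vanishes outside $[1/2,4]$, $Q_a^jf$ vanishes for $x>2$, and $P_b^jf$
vanishes for $x<1$. By \eqref{rem} and \eqref{mink} with $p=\infty$, we have $|Kf(x)|\lesssim\min(x^{-a+\varepsilon},x^{-b-\varepsilon})$.
So the highest powers of $Q_a$ and $P_b$ dominate near $0$ and $\infty$, respectively:
$$
|Tf(x)|\simeq x^{-a}|\log x|^{n_a-1}\quad(x\text{ small}), \qquad |Tf(x)|\simeq x^{-b}(\log x)^{n_b-1}\quad(x\text{ large}).
$$
By Lemma \ref{lem:test}, strong type requires $a<\gamma<b$, and restricted weak type requires $a<\gamma<b$ or $\gamma\in\mathcal{E}$.

Two cases remain. If $\gamma\in\mathcal{E}$ and $p>1$, then $T$ differs by a bounded operator from a non-zero multiple of $Q_\gamma$ or
$P_\gamma$. So it is not of weak type $(p,p)$, by Lemma \ref{lem:hardy}(c). If $a<\gamma<b$ and $p=1$, then $T$ differs by a bounded operator
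from $\pm H_{\loc}$. So it is not of strong type $(1,1)$, by Lemma \ref{lem:loc}.
\end{proof}

\begin{rem}
Formula \eqref{m} also explains the discontinuity at $\nu=0$ pointed out in \cite{LN}. For $\nu=0$ the pole at $2\nu+1=1$ is cancelled by
the pole of $\Gamma(\frac{1-s}2)$, and the left endpoint jumps to the next pole, $-1$.
\end{rem}

\end{document}
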